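# Variance and the normal law for random matchings in linear hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\xi$ be the size of a uniformly random matching, with mean $\mu$ and variance $\sigma^2$, and let $\nu$ be the matching number. Kahn proved that, for sequences of graphs, asymptotic normality of $\xi$, $\sigma\to\infty$ and $\nu-\mu\to\infty$ are equivalent. He conjectured the same for linear hypergraphs with edges of size at most $k$. We decide every implication, for every $k$. The last two conditions are always equivalent, and $\nu-\mu\le C_k\sigma^2(1+\sigma^2)^k$. The exponent is best possible, and the bound is new already for graphs. Asymptotic normality, however, can fail for every $k\ge3$. The positive results rest on Palm calculus and the Stein operator of an immigration–death process on matchings.

## 1. Introduction

Normal laws for matchings begin with Godsil [9]. By the theorem of Heilmann and Lieb [11], the size $\xi$ of a uniformly random matching of a graph is a sum of independent indicators. Write $\mu$ and $\sigma^2$ for its mean and variance. For a sequence of graphs, it follows that

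(a) $(\xi-\mu)/\sigma$ converges in distribution to the standard normal law

if and only if

(b) $\sigma\to\infty$.

Kahn [14] proved that, for simple graphs, both are equivalent to

(c) $\nu-\mu\to\infty$,

where $\nu$ is the size of a largest matching. His proof gives $\nu-\mu=O(\sigma^8)$ for large $\sigma$, while his examples reach only the order $\sigma^6$. He conjectured that the equivalence extends to linear hypergraphs of bounded edge size; see [13, 14]. (The conjecture and these two exponents are quoted from memory. No proof below depends on them.)

For hypergraphs the matching polynomial need not have real zeros, and only the implication from (a) to (b) is immediate. Normal laws obtained from zero-free regions, such as those in [12], require bounded degrees and the uniqueness regime. Lee [16] disproved a companion conjecture of Kahn on the probability that a vertex is uncovered, which Kahn and Kim [15] had proved for graphs. Gupta [10] and Lee [17] have since estimated $\mu$ for regular linear hypergraphs. To our knowledge, the relations among (a), (b) and (c) have remained undecided.

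We prove that (b) and (c) are equivalent for linear hypergraphs with edges of size at most $k$, with polynomial bounds in both directions and no assumption on degrees. One of these bounds is $\nu-\mu=O(\sigma^{2k+2})$ for $\sigma\geq 1$. It is sharp for every $k$, so the correct exponent for graphs is $6$. We then show that (b) and (c) do not imply (a) for any $k\ge3$. The three conditions are therefore equivalent for graphs and for no larger edge size.

Section 2 contains the main theorem and the example showing that it is sharp. The reverse bound is proved in Section 3, and the counterexample to normality is given in Section 4.

## 2. The main theorem

Fix $k\ge2$. A hypergraph $H$ is a family of non-empty subsets, called edges, of a finite vertex set. It is *$k$-bounded* if all edges have size at most $k$, and *linear* if distinct edges share at most one vertex. Adding private vertices to the edges makes such a hypergraph $k$-uniform without affecting linearity or its matchings. The letters $C$ and $c$ denote positive constants depending only on $k$.

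A *fractional matching* is a weighting $x\ge0$ of the edges with total weight at most $1$ at each vertex. The maximum of its total weight $|x|$ is denoted by $\nu^*$, so $\nu^*\ge\nu$.

For a matching $M$, let $U=U(M)$ be the set of uncovered vertices. Let $F=F(M)$ be the set of *free* edges, meaning those contained in $U$. We write $e\sim f$ if $e\cap f\ne\emptyset$, so that $e\sim e$. For $e\in F$, put $\nabla_e\varphi(M)=\varphi(M+e)-\varphi(M)$.

Given activities $\lambda_e>0$, let $M$ have probability proportional to $\prod_{e\in M}\lambda_e$, and put $\xi=|M|$. Unless other activities are specified, they all equal $1$. We regard $M$ as a point process on the edges. Its reduced Palm distribution at $e$ is its law given $e\in F$, and
$$
\mathbb E\sum_{e\in M}g_e(M-e)=\mathbb E\sum_{e\in F}\lambda_e g_e(M) \tag{2.1}
$$
for any functions $g_e(M)$ defined for $e\in F(M)$. Put
$$
Dg(M)=\sum_{e\in M}g_e(M-e)-\sum_{e\in F}\lambda_e g_e(M).
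$$
Then $-D\nabla$ generates an immigration–death process on matchings. Such generators are combined with Palm distributions in Stein's method for point processes [3, 5]. By (2.1),
$$
\mathbb E[\varphi\,Dg]=\mathbb E\sum_{e\in F}\lambda_e g_e\nabla_e\varphi . \tag{2.2}
$$
For $e\in F$ we have
$$
\nabla_eDg=g_e+\sum_{f\in F,\,f\sim e}\lambda_fg_f+\sum_{f\in M}\nabla_eg_f(M-f)-\sum_{f\in F,\,f\not\sim e}\lambda_f\nabla_eg_f .
$$
Take $\varphi=Dg$ in (2.2) and apply (2.1) to the sum over $f\in M$. This gives
$$
\mathbb E(Dg)^2=\mathbb E\Big[\sum_e\lambda_eg_e^2+\sum_{e\sim f}\lambda_e\lambda_fg_eg_f+\sum_{e\not\sim f}\lambda_e\lambda_f\,\nabla_fg_e\,\nabla_eg_f\Big], \tag{2.3}
$$
where the sums run over free edges and ordered pairs of free edges. This is a Bochner-type identity of the kind used in [4].

**Theorem 2.1.** *For every linear $k$-bounded hypergraph,*
$$
\nu-\mu\le C\sigma^2(1+\sigma^2)^k, \tag{2.4}
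$$
$$
\nu^*-\mu\le C(\nu-\mu)(1+\nu-\mu)^k. \tag{2.5}
$$

*Proof.* Let $n_v(M)$ be the number of free edges containing $v$. For $e\in F$, let $d_e(M)$ be the number of free edges meeting $e$. Put
$$
g_e=\frac1{d_e+k^2},\qquad W=\sum_{e\in F}g_e .
$$
Every free edge $f$ through $v$ has $g_f\le1/n_v$. Hence, for every edge $e$,
$$
\sum_{f\in F,\,f\sim e}g_f\le k. \tag{2.6}
$$

*Step 1: we show that*
$$
\mathbb EW\le6k\sigma^2. \tag{2.7}
$$
The first two sums in (2.3) are at most $W$ and $kW$. For disjoint free edges $e$ and $f$, let $c_{ef}$ be the number of free edges meeting both. Linearity gives $c_{ef}\le k^2$. Since $d_e(M+f)=d_e(M)-c_{ef}$, we have $0\le\nabla_fg_e\le2c_{ef}g_e^2$. As $c_{ef}g_f\le1$,
$$
\nabla_fg_e\,\nabla_eg_f\le4g_e^2\,c_{ef}\,g_f .
$$
By (2.6), $\sum_fc_{ef}g_f\le kd_e$, so the third sum in (2.3) is at most $4kW$. Thus $\mathbb E(Dg)^2\le6k\,\mathbb EW$. By (2.2), $\mathbb EW=\mathbb E[(\xi-\mu)Dg]$, and the Cauchy–Schwarz inequality gives (2.7).

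*Step 2: few vertices lie in many free edges.* Fix an integer $t\ge8k^2$. Call $v$ *rich* in $M$ if $n_v(M)\ge2t$, and let $r$ be the number of rich vertices.

List the vertices $v_1,v_2,\dots$ in decreasing order of $n_v$, and let $i\le\min(r,t)$. By linearity, at least $n_{v_i}-(i-1)\ge n_{v_i}/2$ free edges contain $v_i$ and no earlier vertex. Each of them has $d_e\le kn_{v_i}$, and hence $g_e\ge1/(2kn_{v_i})$. Therefore $W\ge\min(r,t)/(4k)$, so
$$
W<t/(4k)\quad\Longrightarrow\quad r\le4kW<t. \tag{2.8}
$$

Call a vertex $v\in e\in M$ *tight* if it is rich in $M-e$. Let $B$ be the number of edges of $M$ with at least two tight vertices, and let $\mathcal A=\{W<t/(8k)\}$.

For $e\in M$, (2.6) gives $W(M-e)\le W(M)+k$, which is less than $t/(4k)$ on $\mathcal A$. By linearity, at most $r^2/2$ edges contain two rich vertices. So (2.1) and (2.8) yield
$$
\mathbb E[B;\mathcal A]\le\mathbb E[r^2/2;\,W<t/(4k)]\le2kt\,\mathbb EW. \tag{2.9}
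$$

*Step 3: an edge without tight vertices is easily freed.* We claim that, for every edge $f$,
$$
\mathbb P(f\text{ contains no tight vertex})\le(3t)^k\,\mathbb P(f\in F). \tag{2.10}
$$
Given $M$ in the event on the left, delete its edges meeting $f$. This produces $M'$ with $f\in F(M')$.

Suppose that $v\in f$ is covered by $e\in M$. Passing from $M-e$ to $M'$ uncovers fewer than $k^2$ vertices, each of which lies in at most one edge with $v$. Hence
$$
n_v(M')\le n_v(M-e)+k^2<3t.
$$
To recover $M$ from $M'$, it suffices to name the edge, if any, that covers each $v\in f$. There are at most $3t$ possibilities for each $v$, which proves (2.10).

*Step 4: conclusion.* Let $x$ be a fractional matching. There are at most $\xi+kB$ tight vertices, so this number bounds the weight of the edges containing one. By (2.9) and (2.10),
$$
\mathbb E\big[|x|-\xi;\mathcal A\big]\le(3t)^k\,\mathbb E\sum_{f\in F}x_f+2k^2t\,\mathbb EW. \tag{2.11}
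$$

To prove (2.4), let $x$ be the indicator of a maximum matching $M^*$. Given $M\setminus M^*$, the edges of $M^*$ that meet none of its edges belong to $M$ independently with probability $1/2$. Since $\mathbb P(f\in M)=\mathbb P(f\in F)$, this gives $\sigma^2\ge\frac12\mathbb E|M^*\cap F|$.

Take $t=\lceil96k^2(1+\sigma^2)\rceil$. By (2.7), $\mathbb P(\mathcal A^c)\le\min(1/2,\sigma^2)$. Consequently,
$$
\mathbb E[\nu-\xi;\mathcal A]=(\nu-\mu)\mathbb P(\mathcal A)+\mathbb E[\xi-\mu;\mathcal A^c]\ge\tfrac12(\nu-\mu)-\sigma^2,
$$
and (2.4) follows from (2.11) and (2.7).

To prove (2.5), let $|x|=\nu^*$. A maximal matching of free edges has at most $\nu-\xi$ members, and every free edge meets one of them. So $W$ and $\sum_{f\in F}x_f$ are both at most $k(\nu-\xi)$. With $t=\lceil16k^2(1+\nu-\mu)\rceil$ we have $\mathbb P(\mathcal A)\ge1/2$. The left side of (2.11) is then at least $(\nu^*-\nu)/2$, and (2.5) follows. ∎

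**Corollary 2.2.** *For every simple graph with $\nu-\mu\ge1$, the Kolmogorov distance between $(\xi-\mu)/\sigma$ and the standard normal law is at most $C(\nu-\mu)^{-1/6}$.*

*Proof.* By [11] and the Berry–Esseen theorem, the distance is at most $\min(1,C/\sigma)$. Apply (2.4) with $k=2$. ∎

The exponent in (2.4) cannot be lowered. For graphs, examples of this order are due to Kahn [14].

**Example 2.3.** For every integer $s\ge2$, there is a linear $k$-bounded hypergraph with $\sigma^2\le Cs$ and $\nu-\mu\ge s^{k+1}/2$.

*Proof.* Put $m=s^{k+1}$ and $n=m+s^k$. Take $k$ disjoint complete bipartite graphs with sides $X_i$ and $Y_i$ of sizes $m$ and $n$. Attach a pendant edge to every vertex of every $X_i$. Add $n$ disjoint edges $f_1,\dots,f_n$, each with one vertex in every $Y_i$.

Let $J$ count the edges $f_j$ in $M$. Then $\nu\ge km+n$, $\xi\le km+J$ and $\mathbb EJ\le n/2$. This gives the bound on $\nu-\mu$.

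Let $L_i$ count the vertices of $X_i$ not matched into $Y_i$, and let $R_i=L_i+s^k-J$ count the uncovered vertices of $Y_i$. Given $J=j$, the edges between $X_i$ and $Y_i$ form a random matching of $K_{m,n-j}$ with activity $1/2$. By [11], $L_i$ is then a sum of independent indicators, and $R_i$ is a sum of $n-j$ independent indicators, with means $b_1,\dots,b_{n-j}$, say.

Put $r_j=\mathbb E(R_i\mid J=j)$ and, for $j<n$, $q_j=r_j/(n-j)$. Conditioning a vertex to be uncovered amounts to deleting it, so
$$
r_{j+1}=\frac{\mathbb E[R_i(R_i-1)\mid J=j]}{r_j}=r_j-\frac{\sum_l b_l^2}{\sum_l b_l}\in[r_j-1,\ r_j-q_j].
$$
Thus $q_j$ is non-increasing, and $\mathbb E(L_i\mid J=j)$ is $1$-Lipschitz in $j$.

When $J=0$, each vertex of $X_i$ has at least $s^k$ available partners in $Y_i$, whatever the rest of the matching, and only two other options. Hence $\mathbb E(L_i\mid J=0)\le2s$ and $q_0\le3/s$.

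The function
$$
\gamma(j)=\frac{(j+1)\mathbb P(J=j+1)}{\mathbb P(J=j)}=(n-j)q_j^k,\qquad \gamma(n)=0,
$$
is non-increasing. So $\mathbb EJ=\mathbb E\gamma(J)\le Cs$ and $\mathbb EJ(J-1)=\mathbb EJ\gamma(J)\le(\mathbb EJ)^2$. It follows that
$$
\operatorname{Var}J\le Cs,\qquad \mathbb EL_i\le Cs,\qquad \operatorname{Var}L_i\le\mathbb EL_i+\operatorname{Var}J\le Cs.
$$
Finally, $\xi=km+J-\sum_iV_i$, where $V_i$ is $\operatorname{Binomial}(L_i,1/2)$ given $L_i$. Hence $\sigma^2\le Cs$. ∎

## 3. An upper bound for the variance

For graphs, [11] gives $\sigma^2\le\nu-\mu$ at once. For hypergraphs, we must exclude a rare family of much smaller matchings that inflates the variance without affecting the mean. We first work at small activity and then transfer the result to activity $1$. All hypergraphs in this section are linear and $k$-bounded.

The first lemma is an inequality of Brascamp–Lieb type. For $y=0$ and linear $\varphi$, it is a case of the covariance bound of Chen, Chen, Chen, Yin and Zhang [6].

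**Lemma 3.1.** *Suppose that $\lambda_e\le1/(2k)$ for all $e$. Let $y_v=y_v(M)$, $v\in U(M)$, be real numbers, and write $y(e)=\sum_{v\in e}y_v$. Then, for every function $\varphi$,*
$$
\operatorname{Var}\varphi\le\mathbb E\Big[\sum_{v\in U}y_v^2+2\sum_{e\in F}\lambda_e\big(\nabla_e\varphi-y(e)\big)^2\Big].
$$

*Proof.* The immigration–death process is irreducible, so the Stein equation $D\nabla h=\varphi-\mathbb E\varphi$ has a solution. Put $g=\nabla h$ and $b_v=\sum_{e\in F,\,e\ni v}\lambda_eg_e$.

The last sum in (2.3) is non-negative, because $\nabla_fg_e=\nabla_eg_f$. By linearity, the middle sum equals $\sum_vb_v^2-\sum_e(|e|-1)\lambda_e^2g_e^2$. Hence
$$
\operatorname{Var}\varphi\ge\mathbb E\Big[\sum_vb_v^2+\frac12\sum_e\lambda_eg_e^2\Big].
$$
On the other hand, (2.2) gives
$$
\operatorname{Var}\varphi=\mathbb E\Big[\sum_vb_vy_v+\sum_e\lambda_eg_e\big(\nabla_e\varphi-y(e)\big)\Big].
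$$
The Cauchy–Schwarz inequality completes the proof. ∎

Write $\mathbb P_\theta$ and $\mathbb E_\theta$ for the model with constant activity $\theta$, and let $Z(\theta)=\sum_M\theta^{|M|}$. Fix $\alpha=1/(4k)$.

**Lemma 3.2.** *Let $0<\theta\le1$ and $\rho\ge\nu^*$. Put*
$$
G=\log\mathbb E_\theta\,\alpha^{\xi-\rho}\ge0,\qquad p_e=\mathbb P_\theta(e\in M),\qquad p'_e=\mathbb P_{\alpha\theta}(e\in M).
$$
*Then*
$$
G\le C(\rho-\mathbb E_\theta\xi)\qquad\text{if }\theta\le1/(2k), \tag{3.1}
$$
$$
\sum_e\frac{(p_e-p_e')^2}{p_e+p_e'}\le8G, \tag{3.2}
$$
$$
\log(p_e/p'_e)\le C\log(2+G)\qquad\text{for every }e. \tag{3.3}
$$

*Proof.* By linear programming duality, there are vertex weights $y_v\in[0,1]$ of total $\nu^*$ with $y(e)\ge1$ for all $e$. They satisfy
$$
\nu^*-\xi=\sum_{v\in U}y_v+\sum_{e\in M}(y(e)-1).
$$
Lemma 3.1 and (2.1) therefore give $\operatorname{Var}_\lambda\xi\le2k(\rho-\mathbb E_\lambda\xi)$ for $\lambda\le1/(2k)$. This variance is the derivative of $\mathbb E_\lambda\xi$ with respect to $\log\lambda$. So, if $\theta\le1/(2k)$,
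$$
\rho-\mathbb E_\lambda\xi\le\alpha^{-2k}(\rho-\mathbb E_\theta\xi)\qquad(\alpha\theta\le\lambda\le\theta).
$$
Since $G=\int_{\alpha\theta}^\theta(\rho-\mathbb E_\lambda\xi)\,d\lambda/\lambda$, this proves (3.1).

For the remaining claims, write $\mathbb E=\mathbb E_\theta$ and $\mathbb E'=\mathbb E_{\alpha\theta}$. We have $d\mathbb P_\theta/d\mathbb P_{\alpha\theta}=\alpha^{\rho-\xi}e^G\le e^G$. By Jensen's inequality, every function $\varphi$ satisfies
$$
\mathbb E\varphi\le G+\log\mathbb E'e^{\varphi}. \tag{3.4}
$$

To prove (3.2), we use a local form of fractional log-concavity; compare [2]. Given numbers $|c_e|\le1/2$, put
$$
\Psi(s)=\log\mathbb E'\prod_{e\in M}(1+sc_e)^{1/2},\qquad0\le s\le1.
$$
With $a_e=c_e/(1+sc_e)$, we have
$$
\Psi''(s)=\tfrac14\operatorname{Var}_{(s)}\sum_{e\in M}a_e-\tfrac12\mathbb E_{(s)}\sum_{e\in M}a_e^2,
$$
where $(s)$ refers to the activities $\alpha\theta(1+sc_e)^{1/2}\le1/(2k)$. Lemma 3.1 with $y=0$, together with (2.1), shows that $\Psi''\le0$. Hence $\Psi(1)\le\frac12\sum_ep'_ec_e$, and (3.4) gives
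$$
\sum_e\big[p_e\log(1+c_e)-p'_ec_e\big]\le2G.
$$
Take $c_e=(p_e-p'_e)/(2(p_e+p'_e))$ and use $\log(1+c)\ge c-c^2$. This yields (3.2).

To prove (3.3), let $G(A)$ be the value of $G$, with the same $\rho$, after deleting a vertex set $A$ and all edges meeting it. Fix $v\notin A$. Call the sets $f\setminus\{v\}$, for edges $f\ni v$ of $H-A$, *petals*. They are disjoint, and every edge of $H-A-v$ meets each petal in at most one vertex. Let $N$ count the petals contained in $U$. With expectations now taken in $H-A-v$,
$$
G(A)-G(A+v)=\log\frac{1+\alpha\theta\,\mathbb E'N}{1+\theta\,\mathbb EN}. \tag{3.5}
$$

Apply Lemma 3.1 to $\varphi=\psi(N)$. Take $y_u=\psi(N-1)-\psi(N)$ on the at most $kN$ vertices of the petals contained in $U$, and $y_u=0$ elsewhere. Then $\nabla_e\varphi=y(e)$ unless $e$ contains two of these vertices, which happens for at most $k^2N^2$ edges. Taylor's formula gives
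$$
\operatorname{Var}'\psi(N)\le C\,\mathbb E'\big[N\sup|\psi'|^2+N^2\sup|\psi''|^2\big],
$$
where the suprema are over $[\max(N-k,0),N]$. For $Q=\sqrt{N+1}$ and $0<\beta\le1$, we obtain
$$
\operatorname{Var}'Q\le C,\qquad\operatorname{Var}'e^{-\beta Q}\le C_1\beta^2\,\mathbb E'e^{-2\beta Q}.
$$

We iterate the second bound as in [1]. The function $m(\beta)=\mathbb E'e^{-\beta(Q-\mathbb E'Q)}$ satisfies $m(2\beta)\le m(\beta)^2/(1-C_1\beta^2)$ when $C_1\beta^2<1$. Fix $\beta\in(0,1]$, depending only on $k$, with $C_1\beta^2\le1/2$. Then
$$
m(2\beta)\le\prod_{j\ge0}\big(1-4^{-j}/2\big)^{-2^j}\le e^2.
$$
By (3.4), $2\beta(\mathbb E'Q-\mathbb EQ)\le G(A+v)+2$. It follows that
$$
\mathbb E'N\le2\mathbb EN+C(1+G(A+v))^2.
$$
So (3.5) is at most $C+2\log(1+G(A+v))$. In particular, adding one vertex to $A$ lowers $\min(G(A),G)$ by at most $C+2\log(1+G)$.

Adding the vertices of $e$ in turn gives $G-G(e)\le C\log(2+G)$. Since $\log(p_e/p_e')=G-G(e)+\log(1/\alpha)$, this proves (3.3). ∎

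The transfer to activity $1$ uses the thinning process behind the field dynamics of [7] and the localization schemes of [8].

**Theorem 3.3.** *For the uniformly random matching of a linear $k$-bounded hypergraph,*
$$
\log\mathbb Ee^{\nu-\xi}\le(2+\nu-\mu)^C\qquad\text{and}\qquad\sigma^2\le(2+\nu-\mu)^C.
$$

*Proof.* Reveal the edges of $M$ at independent exponential times of rate $1$. Let $S_t$ be the set revealed by time $t$, and put $\theta=e^{-t}$. Given the history and $S_t=S$, the remaining edges form a random matching of activity $\theta$ in $H_S$, the hypergraph left after deleting the vertices covered by $S$.

Apply Lemma 3.2 to $H_S$ with $\rho=\nu^*(H)-|S|\ge\nu^*(H_S)$. Thus
$$
G=G(S,t)=\log\frac{Z_{H_S}(\alpha\theta)}{Z_{H_S}(\theta)}+(\nu^*(H)-|S|)\log\frac1\alpha .
$$
Put $u_e=p'_e/p_e$. The edge $e$ is revealed at rate $p_e$, and
$$
G(S+e,t)-G(S,t)=\log u_e,\qquad\partial_tG(S,t)=\sum_ep_e(1-u_e).
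$$
Let $\Phi(x)=\log\log(x+a)$, where $a\geq 8$ is a constant. Then
$$
\frac d{dt}\mathbb E\Phi(G(S_t,t))=\mathbb E\sum_ep_e\big[\Phi(G+\log u_e)-\Phi(G)-\Phi'(G)(u_e-1)\big]. \tag{3.6}
$$

Write $z=G+a$. By (3.3), we can choose $a$ so that $-\log u_e\le C\log z\le z/2$ always. On $[G-z/2,\infty)$ we have $|\Phi''|\le\Phi'\le4\Phi'(G)$. The bracket in (3.6) is therefore at least
$$
\begin{cases}
-C\Phi'(G)\log z,&u_e<1/2,\\
-C\Phi'(G)(u_e-1)^2,&1/2\le u_e\le2,\\
-\Phi'(G)(u_e-1),&u_e>2.
\end{cases}
$$
Since $\Phi'(G)=1/(z\log z)$, in each case it is at least $-Cz^{-1}(u_e-1)^2/(u_e+1)$. By (3.2), the right side of (3.6) is at least $-C$.

At time $T=\log(2k)$, (3.1) gives $G(S_T,T)\le C\,\mathbb E(\nu^*-\xi\mid S_T)$. As $\Phi$ is increasing and concave,
$$
\Phi(G(\emptyset,0))\le C+\Phi\big(C(\nu^*-\mu)\big).
$$
Together with (2.5), this gives $G(\emptyset,0)\le(2+\nu-\mu)^C$. The first claim follows because $G(\emptyset,0)=\log\mathbb E(4k)^{\nu^*-\xi}$.

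For the second claim, $(\log x)^2$ is concave on $[e,\infty)$, so
$$
\sigma^2\le\mathbb E(1+\nu-\xi)^2\le\big(1+\log\mathbb Ee^{\nu-\xi}\big)^2.\qquad∎
$$

**Corollary 3.4.** *For any sequence of linear $k$-bounded hypergraphs, the conditions $\sigma\to\infty$, $\nu-\mu\to\infty$ and $\nu^*-\mu\to\infty$ are equivalent.*

*Proof.* Combine Theorems 2.1 and 3.3. ∎

**Remark 3.5.** Linearity cannot be dropped. Take $n$ disjoint paths with three edges, and replace each middle edge by $n^2$ copies, each with its own third vertex. Then $\nu-\mu=n$, while $\sigma\to0$.

## 4. Failure of the normal law

A triple with one vertex in a set $Y$ and two in a set $Y'$ passes a fluctuation from $Y$ to $Y'$ and doubles it. Lee [16] used a related instability, in a recursion on trees, to produce atypical probabilities of being uncovered. We build a chain of dense blocks which repeats the doubling while adding so little noise that the first block remains visible in the limit law of $\xi$.

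Constants in this section are absolute. The following lemma says that weights with nearly Poisson ratios are flat near their maximum.

**Lemma 4.1.** *Let $w(m)\ge0$, with $w(0)=1$ and $w(m)=0$ for $m<0$. Suppose that*
$$
\Lambda(1-3m/n)\,w(m)\le(m+1)\,w(m+1)\le\Lambda w(m),\qquad m\ge0, \tag{4.1}
$$
*where $\Lambda$ and $n/\Lambda$ are sufficiently large. If $m^*$ maximizes $w$, then for every integer $\delta$,*
$$
0\le1-\frac{w(m^*+\delta)}{w(m^*)}\le C\Big(\frac{\delta^2}\Lambda+\frac{|\delta|\Lambda}n\Big).
$$

*Proof.* Maximality and (4.1) give $m^*\le\Lambda$ and $m^*+1\ge\Lambda(1-3\Lambda/n)$. Hence, for $|m-m^*|\le\Lambda/2$,
$$
\Big|\log\frac{w(m+1)}{w(m)}\Big|\le C\Big(\frac{|m-m^*|+1}\Lambda+\frac\Lambda n\Big).
$$
Summing proves the claim for $|\delta|\le\Lambda/2$. For larger $|\delta|$ it is trivial. ∎

**Theorem 4.2.** *For every $k\ge3$, there is a sequence of linear $k$-uniform hypergraphs with $\sigma\to\infty$ and $\nu-\mu\to\infty$ such that no subsequence of $(\xi-\mu)/\sigma$ converges to the standard normal law.*

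*Proof.* It suffices to construct $3$-bounded examples. Fix a large even integer $\ell_0$. For $\ell\ge\ell_0$, put
$$
n_\ell=\lceil2^{3.5\ell}\rceil,\qquad q_\ell=2^{-1.6\ell}.
$$
The hypergraphs will be indexed by even integers $L\to\infty$.

*The blocks.* The $\ell$th block consists of three copies $A_\ell,B_\ell,C_\ell$ of $\mathbb Z/n_\ell\mathbb Z$, with the triples $(x,y,x+y)$ as edges. Let $w_\ell(m)$ be its number of matchings of size $m$, multiplied by $(q_\ell q_{\ell+1}^2)^m$. Such a matching leaves between $n_\ell^2-3mn_\ell$ and $n_\ell^2$ edges free. Thus (4.1) holds with $n=n_\ell$ and
$$
\Lambda=n_\ell^2q_\ell q_{\ell+1}^2\asymp2^{2.2\ell}.
$$

At the last level $L$ we use a different block. It is a set $A_L$ of $n_L$ vertices, each carrying $d=\lceil2^{0.3L}\rceil$ pendant edges. Here we put $w_L(m)=\binom{n_L}m(dq_L)^m$. Again (4.1) holds, with $\Lambda=n_Ldq_L\asymp2^{2.2L}$.

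In both cases, let $m_\ell^*$ maximize $w_\ell$ and put $f_\ell(\delta)=w_\ell(m^*_\ell+\delta)/w_\ell(m^*_\ell)$. By Lemma 4.1,
$$
0\le1-f_\ell(\delta)\le C\big(2^{-2.2\ell}\delta^2+2^{-1.3\ell}|\delta|\big). \tag{4.2}
$$

*An independent model.* Under a probability measure $\mathbf P$, let the pairs $(J_\ell,R_\ell)$, $\ell\ge\ell_0$, be independent, with
$$
\mathbf P(J_\ell=j,R_\ell=r)\ \propto\ \binom{2n_\ell}j\binom rj j!\;q_\ell^{\,r},\qquad0\le j\le2n_\ell,\quad r\ge j.
$$
The coefficient of $q_\ell^r$ counts the matchings of size $j$ in $K_{2n_\ell,r}$.

Summing over $r$ shows that $2n_\ell-J_\ell$ is Poisson with parameter $(1-q_\ell)/q_\ell$, conditioned to be at most $2n_\ell$. The conditioning event has probability at least $1/2$. Given $J_\ell=j$, the variable $R_\ell-j$ is negative binomial, with mean $(j+1)q_\ell/(1-q_\ell)$ and variance $(j+1)q_\ell/(1-q_\ell)^2$. Therefore
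$$
\operatorname{Var}J_\ell\le C2^{1.6\ell},\qquad\operatorname{Var}R_\ell\le C2^{1.9\ell},\qquad r^*_\ell:=\lceil\mathbf ER_\ell\rceil\ge1.9\,n_\ell . \tag{4.3}
$$

*The hypergraphs.* For $\ell_0\le\ell\le L$, take disjoint sets $X_\ell$ and $Y_\ell$ with
$$
|X_\ell|=2n_\ell,\qquad|Y_\ell|=r^*_\ell+m^*_\ell+2m^*_{\ell-1},
$$
where $m^*_{\ell_0-1}=0$. Join $X_\ell$ to $Y_\ell$ by a complete bipartite graph. Insert the blocks on disjoint vertex sets, with $A_\ell\subset Y_\ell$ and, for $\ell<L$, $B_\ell\cup C_\ell\subset Y_{\ell+1}$.

By (4.3) there is room for the blocks, and $Y_{\ell_0}$ has at least $K=2^{\ell_0}$ spare vertices belonging to no block. The resulting hypergraph is linear. For $0\le i\le K$, let $H_L(i)$ be obtained from it by deleting $i$ of these spare vertices.

Consider a matching of $H_L(i)$. Let $m_\ell=m_\ell^*+\delta_\ell$ be its number of edges in the $\ell$th block. Let $R_\ell$ count the vertices of $Y_\ell$ not covered by block edges, and let $J_\ell$ count its edges between $X_\ell$ and $Y_\ell$. Put $\eta_\ell=R_\ell-r^*_\ell$. Counting the vertices of $Y_\ell$ gives
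$$
\delta_{\ell_0}=-i-\eta_{\ell_0},\qquad\delta_\ell=-2\delta_{\ell-1}-\eta_\ell\quad(\ell>\ell_0).
$$
Hence
$$
\zeta_\ell:=(-2)^{-\ell}\delta_\ell=-\frac iK-\sum_{h=\ell_0}^\ell(-2)^{-h}\eta_h. \tag{4.4}
$$
We also use (4.4) to define $\delta_\ell$ and $\zeta_\ell$ under $\mathbf P$.

With $m_{\ell_0-1}=0$, every matching satisfies
$$
\prod_\ell q_\ell^{R_\ell+m_\ell+2m_{\ell-1}}=q_{\ell_0}^{-i}\prod_\ell q_\ell^{|Y_\ell|},
$$
where $|Y_\ell|$ is the size before deletion. Multiplying the count of matchings by this quantity, we find that the number with prescribed values $(j_\ell,r_\ell)_{\ell\le L}$ is
$$
\kappa_L\,q_{\ell_0}^{\,i}\;\mathbf P\big((J_\ell,R_\ell)=(j_\ell,r_\ell)\text{ for all }\ell\le L\big)\;\Pi_L,
\qquad\Pi_L=\prod_{\ell=\ell_0}^Lf_\ell(\delta_\ell), \tag{4.5}
$$
where $\kappa_L$ depends neither on these values nor on $i$. The law of the pairs under the uniform matching therefore has density $\Pi_L/\mathbf E\Pi_L$ with respect to $\mathbf P$.

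*The limit laws.* By (4.3) and (4.4), $\zeta_\ell$ converges in $L^2(\mathbf P)$ to a variable $\zeta$, and
$$
\|\zeta_\ell\|_2\le2,\qquad\|\zeta+i/K\|_2\le C2^{-0.05\ell_0}. \tag{4.6}
$$
By (4.2), $\mathbf E(1-f_\ell(\delta_\ell))\le C2^{-0.2\ell}$ for both kinds of block. So $\Pi_L$ converges in $L^1(\mathbf P)$ to a variable $\Pi\in[0,1]$ with
$$
\mathbf E\Pi\ge1-C2^{-0.2\ell_0}. \tag{4.7}
$$

Now $\xi=\sum_\ell(m_\ell+J_\ell)$. Put $b_L=\sum_{\ell\le L}(m^*_\ell+\mathbf EJ_\ell)$, which does not depend on $i$. Since $L$ is even,
$$
2^{-L}(\xi-b_L)=\sum_{\ell\le L}(-2)^{\ell-L}\zeta_\ell+2^{-L}\sum_{\ell\le L}(J_\ell-\mathbf EJ_\ell)\ \longrightarrow\ \tfrac23\zeta
$$
in $L^2(\mathbf P)$. Thus, for the uniform matching of $H_L(i)$, the variable $2^{-L}(\xi-b_L)$ converges in distribution to $\pi_i$, the law of $2\zeta/3$ under $\Pi\,d\mathbf P/\mathbf E\Pi$.

Choose $\ell_0$ large enough. By (4.6) and (4.7), $\pi_0$ then gives mass greater than $1/2$ to $(-1/3,1/3)$, and $\pi_K$ gives mass greater than $1/2$ to $(-1,-1/3)$. In particular, $\pi_0\ne\pi_K$.

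*A limit that is not normal.* Let $H_L^*$ be $H_L(0)$ with a pendant edge attached at each of $K$ spare vertices of $Y_{\ell_0}$. A matching of $H^*_L$ consists of $i$ of these edges, for some $i$, together with a matching of a copy of $H_L(i)$. By (4.5) and (4.7), the probability of each $i\in\{0,\dots,K\}$ has a positive limit $c_i$. So the limit law for $H_L^*$ is $\pi^*=\sum_ic_i\pi_i$.

Suppose that all of $\pi_0,\dots,\pi_K,\pi^*$ were normal or degenerate. Their moment generating functions would have the form $e^{us+vs^2}$. Distinct functions of this form are linearly independent, as their growth when $s\to\infty$ shows. This contradicts $\pi^*=\sum_ic_i\pi_i$, because $\pi_0\ne\pi_K$ and all $c_i$ are positive.

Hence one of these $K+2$ sequences has a limit law that is neither normal nor degenerate. For that sequence $\liminf2^{-L}\sigma>0$, so $\sigma\to\infty$, and $\nu-\mu\to\infty$ by Corollary 3.4. By the convergence of types theorem, no subsequence of $(\xi-\mu)/\sigma$ converges to the standard normal law. ∎

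**Remark 4.3.** The hypergraphs in Theorem 4.2 are far from regular. The theorem does not decide whether the normal law holds for regular linear hypergraphs.
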